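# Mœglin's theorem for every Goldie rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mœglin proved that a primitive ideal of $U(\mathfrak{gl}_N)$ of Goldie rank one is induced from a character, and Brundan identified these ideals by their tableaux. We prove that a primitive ideal of any Goldie rank $r$ is induced from characters and one primitive ideal of Goldie rank $r$ whose nilpotent orbit has Jordan blocks of size at most $2\lfloor\log_2 r\rfloor$. The bound is independent of $N$ and is attained whenever $r$ is a power of two. We read off the induction data from the tableau, and we classify the primitive ideals of Goldie rank two and three.

## 1. Introduction

### Known results

We work over $\mathbb C$. A *tableau* $A$ is a finite sequence of finite multisets $R_1,R_2,\dots$ of complex numbers, its rows from the bottom up. We require that the rows can be arranged in a Young diagram in which each entry exceeds the one below it by a positive integer. A column is *connected* if all these differences are $1$. Write $A\cup A'$ for the row-wise union.

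By Duflo and Joseph, the primitive ideals of $U(\mathfrak{gl}_N)$ are the ideals $I(A)$ indexed by tableaux with $N$ entries. We use the conventions of [Br]. The nilpotent orbit of $I(A)$ has Jordan type $(|R_1|,|R_2|,\dots)$. Let $\ell(I(A))=\ell(A)=|R_1|$ be the size of its largest Jordan block, and let $\operatorname{rk}I$ be the Goldie rank of $U(\mathfrak{gl}_N)/I$.

- Mœglin [Mœ] proved that if $\operatorname{rk}I=1$, then $I$ is induced from a character of a parabolic subalgebra.
- Brundan's main theorem [Br, Theorem 1.2] says that $\operatorname{rk}I(A)=1$ if and only if $A$ is a union of connected columns. He also gives a sufficient condition for $I(A)$ to be induced from a finite-dimensional module [Br, Theorem 1.3], and so recovers Mœglin's theorem.
- Premet [Pr] proved that $\operatorname{rk}I(A)$ is the dimension of the corresponding irreducible module $V_A$ of a finite $W$-algebra. Joseph expressed it as an alternating sum involving Kazhdan–Lusztig polynomials; see [Br, Theorem 1.6]. For other types see [Lo, LP].
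- Goodwin, Topley and Westaway obtained analogues of Mœglin's theorem in the other classical types [GTW1] and studied the modular problem [GTW2]. These works concern one-dimensional modules of $W$-algebras.

I know of no earlier structure theorem, uniform in $N$, for the ideals of a given Goldie rank $r\ge2$.

### New results

Call a primitive ideal of $U(\mathfrak{gl}_N)$ *reduced* if it is not induced from a character of $\mathfrak{gl}_k$ and a primitive ideal of $U(\mathfrak{gl}_{N-k})$, for any $1\le k\le N$ and any parabolic subalgebra with Levi factor $\mathfrak{gl}_k\oplus\mathfrak{gl}_{N-k}$. We allow $\mathfrak{gl}_0=0$, which has the empty tableau.

**Theorem A.**

1. *Every primitive ideal of $U(\mathfrak{gl}_N)$ of Goldie rank $r$ is induced from a Levi subalgebra $\mathfrak{gl}_{k_1}\oplus\dots\oplus\mathfrak{gl}_{k_j}\oplus\mathfrak{gl}_M$, with $j,M\ge0$, using characters of the $\mathfrak{gl}_{k_i}$ and a reduced primitive ideal $J$ of $U(\mathfrak{gl}_M)$ such that*
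$$\operatorname{rk}J=r,\qquad \ell(J)\le 2\lfloor\log_2r\rfloor .$$
2. *For each $\ell\ge1$, the least Goldie rank of a reduced primitive ideal with $\ell(I)=\ell$, over all $N$, is exactly $2^{\lceil\ell/2\rceil}$.*
3. *For each $\ell\ge2$, the same minimum over ideals not induced from any proper parabolic subalgebra lies between $2^{\lceil\ell/2\rceil}$ and $4^\ell$.*

For $r=1$, part (1) forces $M=0$, which is Mœglin's theorem.

To describe the induction data, put
$$\Lambda=\mathbb Z\times\mathbb C,\qquad x=(1,\tfrac12),\quad y=(-1,\tfrac12),\quad z=(0,-1).$$
Thus $x+y+z=0$. The point $(k,c)$ lies in *row* $k$. A *configuration* is a finitely supported function $g:\Lambda\to\mathbb Z$. Write $g(\Omega)=\sum_{w\in\Omega}g(w)$, write $\delta_w$ for the indicator function of $w$, and put $n^+=\max(n,0)$.

A tableau defines a configuration supported in rows $k\ge1$:
$$g_A(k,c)=\operatorname{mult}\big(c+\tfrac{k-1}2,\,R_k\big)-\operatorname{mult}\big(c+\tfrac{k+1}2,\,R_{k+1}\big).$$
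We have $g_{A\cup A'}=g_A+g_{A'}$ and $g_A(\Lambda)=\ell(A)$. For $w=(k,c)$, let $C_w$ be the connected column of height $k$ and mean entry $c$. Then $g_{C_w}=\delta_w$.

For $\gamma\in\mathbb N^3$ put $\langle\gamma\rangle=\gamma_1x+\gamma_2y+\gamma_3z$. This maps the poset $\Gamma=\{\gamma\in\mathbb N^3:\gamma_1\gamma_2\gamma_3=0\}$ bijectively onto $\mathbb Zx+\mathbb Zy$. A *$w$-shape* is a set $\{w-\langle\gamma\rangle:\gamma\in D\}$, where $D$ is a finite nonempty order ideal of $\Gamma$. For $w$ in a positive row, define
$$b_w(A)=\min\{g_A(\Omega):\ \Omega\text{ a $w$-shape contained in the positive rows}\}.$$

**Theorem B.** *The ideal $I(A)$ is induced from a character of $\mathfrak{gl}_k$ and a primitive ideal of $U(\mathfrak{gl}_{N-k})$ if and only if $b_w(A)>0$ for some $w$ in row $k$. In Theorem A(1) one may take $J$ to be $I(A^\circ)$, up to a twist by a character, where $A^\circ$ is obtained from $A$ by removing $b_w(A)^+$ copies of each $C_w$.*

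Finally put $d(A)=\sum_w(-g_A(w))^+$. This is the least number of vertical differences other than $1$, over all orderings of the rows of $A$. Brundan's theorem says that $\operatorname{rk}I(A)=1$ if and only if $d(A)=0$. Below, $[i..j]$ denotes the possibly empty set of integers from $i$ to $j$.

**Theorem C.** *We have $\operatorname{rk}I(A)\ge2^{d(A)}$. Moreover, $\operatorname{rk}I(A)$ is $2$ or $3$ exactly in the following cases. After adding a constant to all entries, $A$ is the union of the two columns shown and any connected columns other than the forbidden ones.*

| rank | two columns | forbidden columns | range |
|---|---|---|---|
| 2 | $[0..k+1]\setminus\{k\}$ and $[2..k]$ | $[1..k]$ | $k\ge1$ |
| 3 | $[0..k+2]\setminus\{k\}$ and $[2..k]$ | $[1..k]$, $[1..k+1]$ | $k\ge1$ |
| 3 | $[0..k+1]\setminus\{k\}$ and $[3..k]$ | $[1..k]$, $[2..k]$ | $k\ge2$ |
| 3 | $[-1..k-2]\cup\{k+1\}$ and $[2..k]$ | $[1..k]$, $[0..k-1]$ | $k\ge1$ |

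With no extra columns, the first line gives a reduced ideal of Goldie rank two in $U(\mathfrak{gl}_{2k})$ for every $k$. So the integer $M$ in Theorem A cannot be bounded in terms of $r$.

The main step is a dimension inequality for shifted Yangians (Theorem 7). It is proved by a recursion resembling Pascal's rule, applied at both the highest and the lowest weight. Lemma 1 uses a form of the Baxter operator of [FH] and [HZ, §5], and Lemma 2 is a rank-one argument as in [FM]. Theorem B is analogous to the matching criteria of Lapid and Mínguez for $p$-adic groups [LM]. The invariants in §4 were suggested by the generic quiver representations of [HL], which the proofs do not use.

## 2. Background on shifted Yangians

We use the Drinfeld presentation of [HZ, §2.1] in type $A$, with nodes $i\in\mathbb Z$ and Cartan matrix $(c_{ij})$. The generators are $e_{i,r},f_{i,r}$ for $r\ge0$, and the coefficients of commuting monic Laurent series $\xi_i(t)=\sum_r\xi_{i,r}t^{-r-1}$. They satisfy
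$$[e_{i,r},f_{j,r'}]=\delta_{ij}\xi_{i,r+r'},\qquad \xi_i(t)f_{j,r}\xi_i(t)^{-1}=\frac{t-\mathsf S-c_{ij}/2}{t-\mathsf S+c_{ij}/2}\,f_{j,r},$$
where $\mathsf S$ raises the index $r$ by one. The same relation holds for $e_{j,r}$ with the inverse factor, and there are the usual quadratic and Serre relations.

A configuration $g$ encodes the eigenvalues $\xi_i(t)=\prod_c(t-c)^{g(i,c)}$. Let $L(g)$ be the irreducible module with this highest weight. It is the union, over finite intervals of nodes, of the irreducible modules of the corresponding finite-rank shifted Yangians. Results in finite rank therefore apply to it. Call $g$ *finite* if $\dim L(g)<\infty$. If $g\ge0$, then $\dim L(g)=1$.

Define a linear operator on configurations by
$$\partial\delta_w=\delta_{w-x}+\delta_{w-y}+\delta_{w-z}-\delta_{w+x}-\delta_{w+y}-\delta_{w+z}.$$
We use five standard facts.

**(Y1) Characters** [HZ, §3]. Taking logarithms of the $\xi_i(t)$ and inverting the Cartan matrix gives commuting operators $P_{i,r}$ that kill the highest vector and satisfy
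$$[P_{i,r},f_{j,r'}]=\delta_{ij}f_{j,r+r'},\qquad [P_{i,r},e_{j,r'}]=-\delta_{ij}e_{j,r+r'}.$$
On each finite-rank piece they are polynomials in the $\xi_{j,r'}$. We have $L(g)=\bigoplus_hL(g)_h$, over configurations $h\ge0$. Here $L(g)_h$ is the finite-dimensional generalized eigenspace on which $P_{i,r}$ has eigenvalue $\sum_ch(i,c)c^r$. The eigenvalue of $\xi$ on it is encoded by $g+\partial h$.

Put
$$F_g=\sum_h\dim L(g)_h\,Y^h,\qquad Y^h=\prod_wY_w^{h(w)}.$$
Let $S(g)$ be the set of exponents $h$ that occur, and let $Z(g)$ be the union of their supports. The terms of $F_g$ supported in an interval of rows depend only on $g$ in those rows.

**(Y2) Products** [HZ, §3]. We have $F_{g+g'}\le F_gF_{g'}$ coefficientwise. Indeed, characters are multiplicative and $L(g+g')$ is a subquotient of $L(g)\otimes L(g')$.

**(Y3) One pole.** A *plane partition* is a finite order ideal $\Pi\subset\mathbb N^3$. When it is *based at $u$*, its box $\gamma$ lies at $u+\langle\gamma\rangle$. The configuration $h_{u,\Pi}$ that counts the boxes at each point determines $\Pi$, and
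$$F_{-\delta_u}=\sum_\Pi Y^{h_{u,\Pi}}.$$
This is the character of a negative prefundamental module. It is the limit of the Kirillov–Reshetikhin characters [Zh; HZ, §3]. In type $A$ those are sums over rectangular semistandard tableaux [BK2, Chapter 7], that is, over plane partitions in a box.

**(Y4) One row** [BK2, Chapter 7; HZ, §6]. A *string* is a nonempty set $[u,v]=\{u,u+z,u+2z,\dots,v\}$. For a single node, the finite-dimensional irreducible modules have the highest weights
$$p+\sum_j(\delta_{v_j+z}-\delta_{u_j}),\qquad p\ge0,$$
with data in *general position*. This means that $p$ vanishes on each string $[u_j,v_j]$, and that any two of these strings whose union is a string are nested. The normalized character is
$$\prod_j\big(1+Y_{u_j}+Y_{u_j}Y_{u_j+z}+\dots+Y_{u_j}Y_{u_j+z}\cdots Y_{v_j}\big).$$
The lowest weight is $p+\sum_j(\delta_{u_j-z}-\delta_{v_j})$. In particular, each row of a finite configuration $g$ has this form, and we speak of *the strings of $g$*.

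**(Y5) Twists and mirror images.** Let $w=(i,c)$. Replace $e_{i,r}$ by $e_{i,r+1}-ce_{i,r}$ and $\xi_i(t)$ by $(t-c)\xi_i(t)$, and keep the other generators. This turns a module $L$ into a module $L^w$ on the same space; it is a shift homomorphism [HZ, §2.1]. The $f$'s are unchanged, so $L(g)^w$ is a highest weight module. Let $\mathcal R_w$ be its radical, so that $L(g)^w/\mathcal R_w=L(g+\delta_w)$.

The relations are also preserved, with suitable signs, by exchanging $e$ with $f$ and $t$ with $-t$. Write $\overline{(i,c)}=(i,-c)$, and use the same notation for configurations. For finite $g$, this symmetry turns $L(g)$ into an irreducible module $L(g^\vee)$. The vectors of $L(g)$ killed by all the $f$'s form a line $L(g)_m$, and
$$g^\vee=\overline{g+\partial m},\qquad L(g^\vee)_{\overline{m-h}}=L(g)_h.$$
In particular, $h\le m$ for all $h\in S(g)$, and $Z(g^\vee)=\overline{Z(g)}$.

## 3. Splitting off a zero of the highest weight

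**Lemma 1.** *If $h(w)=0$, then $\mathcal R_w\cap L(g)_h=0$. If $h(w)>0$, then $\mathcal R_w$ contains every joint eigenvector of the $\xi$'s in $L(g)_h$.*

*Proof.* Let $w=(i,c)$, and let $n$ be the sum of $h$ over row $i$. Write $\prod_{j=1}^n(t_j-c)$ as a polynomial in the power sums of $t_1,\dots,t_n$. Let $Q$ be the same polynomial in the $P_{i,r}$.

Let $E$ be a monomial in the $e$'s whose weight takes $L(g)_h$ to the highest weight line, and let $E^w$ be its twist. The $P_{i,r}$ kill that line. So (Y1) gives $EQ\zeta=E^w\zeta$ for $\zeta\in L(g)_h$.

Now $\zeta\in\mathcal R_w$ if and only if all the $E^w\zeta$ vanish. Since $L(g)$ is irreducible, this happens if and only if $Q\zeta=0$. The only eigenvalue of $Q$ on $L(g)_h$ is $\prod_{c'}(c'-c)^{h(i,c')}$. It vanishes exactly when $h(w)>0$. ∎

Thus passing from $F_g$ to $F_{g+\delta_w}$ preserves the coefficients with $h(w)=0$ and strictly lowers the nonzero coefficients with $h(w)>0$. All coefficients in (Y3) are $1$. Hence, for $p\ge0$,
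$$F_{p-\delta_u}=\sum_{\Pi}Y^{h_{u,\Pi}},\qquad\text{over those $\Pi$ with no box lying in }\operatorname{supp}p.\tag{1}$$

**Lemma 2.** *Let $g$ be finite and $h\in S(g)$. If $h(w)=0$ and $(g+\partial h)(w)=-n<0$, then $h+n\delta_w\in S(g)$.*

*Proof.* Let $i$ be the row of $w$. The sum of the $L(g)_{h'}$ with $h'=h$ outside row $i$ is a module for the node $i$. On this module the eigenvalue of $\xi_i$ determines $h'$. Choose a composition factor in which $h$ occurs. By (Y4), $h$ is the sum of a nonnegative configuration and of initial segments of the strings of that factor.

Suppose the initial segment of $[u_j,v_j]$ stops just before $w_j\in[u_j,v_j+z]$. Then this string contributes
$$\delta_{v_j+z}+\delta_{u_j-z}-\delta_{w_j}-\delta_{w_j-z}$$
to row $i$ of $g+\partial h$. Since $h(w)=0$, the contribution is negative at $w$ only if $w=w_j\in[u_j,v_j]$, and it then equals $-1$. So at least $n$ of the initial segments can be extended by $w$. ∎

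For a configuration $g$, let $b_w(g)$ be the minimum of $g(\Omega)$ over all $w$-shapes. Call a $w$-shape *optimal* if it attains this minimum and is minimal under inclusion among those that do. When $w$ is fixed, write $w-\langle\gamma\rangle\preceq w-\langle\gamma'\rangle$ if $\gamma\le\gamma'$ in $\Gamma$.

**Proposition 3.** *Let $g$ be finite.*

(a) *If $\Omega$ is an optimal $w$-shape, then $\Omega\setminus\{w\}\subset Z(g)$.*

(b) *For an integer $j\ge0$ the following are equivalent:*

- (i) $b_w(g)\ge j$;
- (ii) $(g+\partial h)(w)\ge j$ *for all* $h\in S(g)$;
- (iii) $F_{g-j\delta_w}=F_g$ *and* $w\notin Z(g)$.

*Proof.* Let $\Omega$ be optimal, with order ideal $D$. For $\gamma\in\mathbb N^3$ put
$$H(\gamma)=\sum_{\gamma'\in D,\ \gamma'\ge\gamma}g(w-\langle\gamma'\rangle).$$
Optimality gives $H(\gamma)<0$ for $0\ne\gamma\in D$. Define $h(w-\langle\gamma\rangle)=-H(\gamma)$ for these $\gamma$, and put $h=0$ elsewhere.

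We build up $h$ one point at a time, in order of decreasing $\gamma_1+\gamma_2+\gamma_3$. Let $h'$ be the part already built when we reach $v=w-\langle\gamma\rangle$. Let $\epsilon_i$ be the standard basis vectors of $\mathbb N^3$. The six neighbours of $v$ are the points $w-\langle\gamma+\epsilon_i\rangle$ and $w-\langle\gamma+\epsilon_i+\epsilon_k\rangle$ with $i<k$.

If one of these triples lies in $\Gamma$, the neighbour precedes $v$ in our order. Otherwise its representative in $\Gamma$ is obtained by subtracting $(1,1,1)$. The neighbour then follows $v$, and $H$ vanishes on the original triple. In both cases $h'$ at the neighbour equals $-H$ of the original triple. Since $H(\gamma+(1,1,1))=0$, inclusion–exclusion gives
$$(g+\partial h')(v)=g(v)+\sum_iH(\gamma+\epsilon_i)-\sum_{i<k}H(\gamma+\epsilon_i+\epsilon_k)=H(\gamma).$$
Repeated use of Lemma 2 shows that $h\in S(g)$, which proves (a). For $\gamma=0$ we get $(g+\partial h)(w)=b_w(g)$, which proves (ii)⇒(i).

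(i)⇒(iii). Regard $\tilde g=g-j\delta_w$ as a collection of positive and negative unit charges. Any nonempty set of $n$ negative charges in $w+\mathbb Zx+\mathbb Zy$ generates a $w$-shape. By (i), that shape contains at least $n$ positive charges. By Hall's marriage theorem, we can match the negative charges $u$ in this coset with distinct positive charges $u'\preceq u$.

A plane partition based at $u$ that has a box at $w$ also has a box at $u'$. So by (1), $F_{\delta_{u'}-\delta_u}$ does not involve $Y_w$. Neither does $F_{-\delta_u}$ when $u$ lies outside the coset. By (Y2), $F_{\tilde g}$ does not involve $Y_w$. Lemma 1 now gives $F_g=F_{\tilde g}$.

(iii)⇒(ii). The configuration $\tilde g$ is finite and $w\notin Z(\tilde g)$. So Lemma 2 gives $(\tilde g+\partial h)(w)\ge0$ for all $h\in S(\tilde g)=S(g)$. ∎

## 4. The dimension inequality

A $w$-shape is *planar* if $\gamma_3=0$ throughout $D$, or equivalently if it does not contain $w-z$. Write $w'\le w$ if $w-w'\in\mathbb Nx+\mathbb Ny$. Then the planar $w$-shapes are the finite nonempty upward closed subsets of $\{w':w'\le w\}$.

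Let $a_w(g)$ be the minimum of $g(\Omega)$ over planar $w$-shapes. Put
$$d(g)=\sum_w(-g(w))^+,\qquad \sigma(g)=\sum_w\big(g(w)-a_w(g)^+\big),\qquad \lambda(g)=\sum_w\big(g(w)-b_w(g)^+\big).$$
These sums are finite because $b_w(g)\le a_w(g)\le g(w)$. All three vanish when $g\ge0$.

### The recursion

Let $g$ be finite and suppose it takes a negative value. The *time* of $(i,c)$ is $\operatorname{Re}c$. Among all points of all strings of $g$, choose $v$ of least time. Every string containing $v$ ends at $v$; let $[u,v]$ be a longest one. Put
$$s=u-z=u+x+y.$$
Call a point *early* if its time is less than that of $v$.

The string $[u,v]$ is maximal under inclusion. By general position, no string contains $s$. We obtain the following three properties.

- **(S1)** $g\ge0$ at early points, and $g(v+z)>0$.
- **(S2)** $g(\{s,s-z,\dots,s-jz\})\ge0$ for all $j\ge0$. Indeed, if a string $[u',v']$ starts in this set, then $v'+z$ also lies in it.
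- **(S3)** $g([u,w])\le-1$ for $w\in[u,v]$. Indeed, $p$ vanishes on $[u,v]$, and a string $[u',v']$ with $v'+z\in[u,w]$ is contained in $[u,w]$.

Let $1_{[u,v]}$ be the indicator function of $[u,v]$, and define
$$\square=\delta_u-\delta_{u+x}-\delta_{u+y}+\delta_s,$$
$$g'=g+\partial1_{[u,v]}+\delta_v=g+\square+\delta_{v-x}+\delta_{v-y}-\delta_{v+z}.$$
Thus $g'\ge0$ at early points, and $g'=g+\square$ at all other points.

**Lemma 4.**

(a) *$Z(g)$ contains no early point.*

(b) *$F_g\ge F_{g+\delta_u}+Y^{1_{[u,v]}}F_{g'}$. In particular,*
$$\dim L(g)\ge\dim L(g+\delta_u)+\dim L(g').\tag{2}$$

(c) $(g')^\vee=g^\vee+\delta_{\bar v}$.

*Proof.* (a) Decompose every row of $g$ as in (Y4). By (Y2) and (1), each $h\in S(g)$ is a sum $\sum_jh_{u_j,\Pi_j}$, where $\Pi_j$ has no box at $v_j+z$. Every box of such a $\Pi_j$ has time greater than that of $v_j$, except possibly for one box at $v_j$ itself. This proves (a). It also shows that $m(v)\le n$, where $m$ is as in (Y5) and $n$ is the number of strings containing $v$.

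(b) Let $i$ be the row of $v$. Let $K\subset L(g)$ be the irreducible module for the node $i$ generated by the highest vector. An irreducible submodule $K'$ of $K^v$ contains a nonzero vector killed by the $f_{i,r}$. So it contains the lowest vector of $K$.

In the data (Y4) for $K$, delete one copy of $[u,v]$ and add $\delta_s$ to $p$. The new data are in general position and give the same lowest weight as $K'$. They therefore describe $K'$. Hence the highest vector $\zeta$ of $K'$ lies in $L(g)_{1_{[u,v]}}$.

The space $K'$ is generated from the lowest vector by the twisted $e_{i,r}$, so it is stable under all the $\xi_j$. Thus $\zeta$ is a joint eigenvector. It is killed by $e_{j,r}$ for $j\ne i$, for weight reasons. So $\zeta$ generates a submodule $N\subset L(g)^v$ of highest weight $g'$.

By Lemma 1, $\zeta\in\mathcal R_u$. The space $N$ is spanned by monomials in the $f$'s applied to $\zeta$, and twisting does not change the $f$'s. So $N\subset\mathcal R_u$. This proves (b), because $L(g)^u/\mathcal R_u=L(g+\delta_u)$ and $N$ maps onto $L(g')$.

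(c) Let $L'$ be an irreducible submodule of $L(g)^v$. It contains $L(g)_m$, so its mirror image is $L(g^\vee+\delta_{\bar v})$. By Lemma 1 for $g^\vee$, it contains $L(g)_h$ whenever $h(v)=m(v)$.

Row $i$ of $g'$ has $n-1$ strings containing $v$. So the composition factor $L(g')$ of $L(g)^v$ contributes to some $L(g)_h$ with $h(v)=n$. Then $h(v)=m(v)$, so $L(g')$ cannot occur in $L(g)^v/L'$. Hence $L'\cong L(g')$. ∎

Put $\kappa=1$ if $g(\Omega\setminus\{s\})>0$ for every planar $s$-shape $\Omega\ne\{s\}$. Put $\kappa=0$ otherwise.

**Lemma 5.** *We have $\sigma(g')=\sigma(g)-\kappa$. If $\kappa=1$, then $\sigma(g+\delta_u)\ge\sigma(g)-1$.*

*Proof.* Suppose a configuration is nonnegative at early points. Then each early $w$ contributes $0$ to $\sigma$. For any other $w$, early points may be deleted from a planar $w$-shape without increasing its sum. So $\sigma$ does not depend on the values at early points, and $\sigma(g')=\sigma(g+\square)$.

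Both $a_u(g)$ and $a_u(g+\square)$ are at most $0$. Let $w\ne u$ and let $\Omega$ be a planar $w$-shape. Then $\square(\Omega)\in\{-1,0,1\}$.

- If $\square(\Omega)=-1$, replace $\Omega$ by $\Omega\cup\{u\}$.
- If $\square(\Omega)=1$, then $s$ is a minimal point of $\Omega$. When $w\ne s$, replace $\Omega$ by $\Omega\setminus\{s\}$.

Each replacement is a planar $w$-shape on which $\square$ sums to $0$. Since $g(u)\le-1$ and $g(s)\ge0$, it increases neither $g(\Omega)$ nor $(g+\square)(\Omega)$. Thus $a_w(g+\square)=a_w(g)$ for $w\ne u,s$.

For $w=s$, let $a'$ be the minimum of $g$ over planar $s$-shapes other than $\{s\}$. The same argument gives
$$a_s(g)=\min(g(s),a'),\qquad a_s(g+\square)=\min(g(s)+1,a').$$
The positive parts differ by $\kappa$. Since $\square(\Lambda)=0$, the first claim follows.

Now let $\kappa=1$. We have $\sigma(g+\delta_u)=\sigma(g)+1-|T|$. Here $T$ is the set of $w$ such that $a_w(g)\ge0$ and every planar shape attaining $a_w(g)$ contains $u$. Each $w\in T$ satisfies $w>u$.

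If $w\in T$ and $w\ge s$, take a minimizing planar $w$-shape and delete all its points $<s$. Since $\kappa=1$, this strictly lowers the sum, which is impossible. So $T$ lies on the two rays $u+\mathbb Nx$ and $u+\mathbb Ny$.

Suppose $w<w'$ are points of $T$ on one ray. Take a minimizing planar $w'$-shape and delete its points $\le w$. These form a planar $w$-shape, whose sum is nonnegative. We obtain a minimizing planar $w'$-shape without $u$, which is impossible. Hence $|T|\le2$. ∎

### Comparing the highest and lowest weights

**Lemma 6.** *For every finite $g$ we have $\lambda(g)\le\sigma(g)+\sigma(g^\vee)$.*

*Proof.* We use induction on $\dim L(g)$. The case $g\ge0$ is trivial. Otherwise use the notation above, and put
$$\beta_w=b_w(g')^+-b_w(g)^+,\qquad \alpha_w=a_{\bar w}(g^\vee+\delta_{\bar v})^+-a_{\bar w}(g^\vee)^+\ge0.$$
By Lemma 4(c) and Lemma 5,
$$\lambda(g')=\lambda(g)+1-\sum_w\beta_w,\qquad \sigma(g')=\sigma(g)-\kappa,\qquad \sigma((g')^\vee)=\sigma(g^\vee)+1-\sum_w\alpha_w.$$
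The induction hypothesis applies to $g'$ by (2). It therefore suffices to prove
$$\sum_w\beta_w\le\kappa+\sum_w\alpha_w.\tag{3}$$

*Suppose $w$ is early.* The equivalence of (i) and (ii) in Proposition 3 gives $b_w(g)^+=b_{\bar w}(g^\vee)^+$. The point $w+z$ is early, so $\bar w-z=\overline{w+z}\notin Z(g^\vee)$. By Proposition 3(a), an optimal $\bar w$-shape for $g^\vee$ is planar. Thus $b_w(g)^+=a_{\bar w}(g^\vee)^+$. The same holds for $g'$, since $Z(g')\subset Z(g)$ by Lemma 4(b). Hence $\beta_w=\alpha_w$.

*Suppose $w$ is not early.* We show that $\beta_w\le0$ for $w\ne s$ and that $\beta_s\le\kappa$. This will prove (3).

Let $\Omega$ be an optimal $w$-shape for $g$. It contains no early point, by Proposition 3(a) and Lemma 4(a). So $g'=g+\square$ on $\Omega$, and we may assume $\square(\Omega)>0$. Then $w-u=\langle\gamma\rangle$ for some $\gamma\in\Gamma$. There are three cases.

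1. $\gamma_1=\gamma_2=0$. Then $w\in[u,v]$. The $w$-shape $[u,w]$ has $g'([u,w])=g([u,w])+1\le0$ by (S3). So $\beta_w\le0$.
2. Exactly one of $\gamma_1,\gamma_2$ is positive, say $\gamma_1$. Then $u+x\prec u\prec s\prec u+y$. These points correspond to $\gamma-\epsilon_1$, $\gamma$, $\gamma+\epsilon_3$ and $\gamma+\epsilon_1+\epsilon_3$. So $\square(\Omega)>0$ forces $s\in\Omega$ and $u+y\notin\Omega$.
3. Both are positive. Then $s$, $u+x$, $u+y$, $u$ correspond to $\gamma-\epsilon_1-\epsilon_2$, $\gamma-\epsilon_1$, $\gamma-\epsilon_2$, $\gamma$. So $\square(\Omega)>0$ forces $s\in\Omega$ and $u+x,u+y\notin\Omega$.

In cases 2 and 3 we have $\square(\Omega)=1$, and the points of $\Omega$ that are $\succeq s$ form a set $\{s,s-z,\dots,s-jz\}$. If $w\ne s$, delete this set. By (S2), the remaining $w$-shape has $g'$-sum at most $g(\Omega)$. So $\beta_w\le0$.

If $w=s$, then $\Omega=\{s,\dots,s-jz\}$ and $\beta_s\le1$. Suppose also that $\kappa=0$. Choose a planar $s$-shape $\Omega_1\ne\{s\}$ with $g(\Omega_1\setminus\{s\})\le0$. We may delete its early points, since it still contains $u+x$ or $u+y$ afterwards. Then $\Omega\cup\Omega_1$ is an $s$-shape with $g$-sum at most $g(\Omega)$ and $\square$-sum at most $0$. So $\beta_s\le0$. ∎

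**Theorem 7.** *If $g$ is finite, then $\dim L(g)\ge2^{d(g)}$ and $\dim L(g)\ge2^{\lceil\lambda(g)/2\rceil}$.*

*Proof.* We first prove $\dim L(g)\ge2^{d(g)}$ and $\dim L(g)\ge2^{\sigma(g)}$ by induction on $\dim L(g)$, using (2). Both are clear if $g\ge0$.

We have $d(g+\delta_u)=d(g)-1$. Also $d(g')\ge d(g)-1$, because $g$ is nonnegative at $s$, $v-x$ and $v-y$. This gives the first bound.

For the bound involving $\sigma$, apply Lemma 5. If $\kappa=0$, the last term of (2) is at least $2^{\sigma(g)}$. If $\kappa=1$, both terms are at least $2^{\sigma(g)-1}$.

Finally, $\dim L(g)=\dim L(g^\vee)$, and Lemma 6 gives $\max(\sigma(g),\sigma(g^\vee))\ge\lceil\lambda(g)/2\rceil$. ∎

## 5. From configurations to primitive ideals

### The $W$-algebra module

Let $A$ have $n$ rows, of lengths $p_1\le\dots\le p_n$ from the top. By [BK1], its finite $W$-algebra is the quotient of a shifted Yangian with generators $D_i^{(r)},E_i^{(r)},F_i^{(r)}$ by the relations $D_1^{(r)}=0$ for $r>p_1$. On the highest vector of $V_A$, the series $t^{p_i}D_i(t)$ acts as $\prod_a(t+i+a)$, where $a$ runs over the $i$-th row from the top [Br, §2]. By [Pr] and [Br, Theorem 3.4], $\operatorname{rk}I(A)=\dim V_A$.

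For $1\le k\le n$ put $\Phi_k(t)=(t+i)^{p_i}D_i(-t-i)$, where $i=n+1-k$. Put $\Phi_k=1$ for $k>n$. Then $\Phi_k(t)$ acts on the highest vector as $\prod_{a\in R_k}(t-a)$. For $k\ge1$ set
$$\xi_k(t)=\Phi_k\big(t+\tfrac{k-1}2\big)\,\Phi_{k+1}\big(t+\tfrac{k+1}2\big)^{-1}.$$
For $1\le k<n$, take the generating series of $E_{n-k}$ and $F_{n-k}$, reindexed to start at $t^{-1}$, and substitute $-t-(n-k)-\frac{k+1}2$ for $t$. Up to signs, their coefficients are the $e_{k,r}$ and $f_{k,r}$. This is the usual passage to Drinfeld generators.

The series $\xi_n$ is a polynomial. The series $\xi_k$ with $1\le k<n$ act on $V_A$ by rational functions, because $V_A$ is finite-dimensional and $f_{k,r}=(\operatorname{ad}P_{k,1})^rf_{k,0}$. So there is a monic scalar polynomial $q$ for which $\xi_0(t)=q(t)\Phi_1(t+\frac12)^{-1}$ acts polynomially. Put $\xi_k=1$ for $k<0$, and put $e_{k,r}=f_{k,r}=0$ unless $1\le k<n$. Then all the relations hold.

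We obtain $V_A=L(\hat g_A)$. Here $\hat g_A$ agrees with $g_A$ on the positive rows and is nonnegative elsewhere, and $Z(\hat g_A)$ lies in the positive rows. Put $F_A=F_{\hat g_A}$. This is the part of $F_{g_A}$ supported in the positive rows. Using Proposition 3(a) for the last equality, we have
$$\operatorname{rk}I(A)=F_A(1),\qquad d(A)=d(\hat g_A),\qquad b_w(A)=b_w(\hat g_A).\tag{4}$$

**Lemma 8.** *We have $b_w(A)>0$ if and only if $A=C_w\cup A'$ for a tableau $A'$ with $F_{A'}=F_A$. In that case $b_{w'}(A')^+=b_{w'}(A)^+-\delta_w(w')$ for all $w'$ in positive rows.*

*Proof.* A configuration $g$ supported in the positive rows comes from a tableau if and only if
$$\sum_{j\ge0}g(w'+jx)\ge0\quad\text{and}\quad\sum_{j\ge0}g(w'+jz)\ge0\tag{5}$$
for all $w'=(k,c)$ with $k\ge1$. The first sum is the multiplicity of $c+\frac{k-1}2$ in $R_k$. The second inequalities are Hall's conditions for injections $R_{k+1}\to R_k$ that lower each entry by a positive integer.

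Suppose $b_w(A)>0$. The segments from $w$ in the directions $-x$ and $-z$ are $w$-shapes. So $g_A-\delta_w$ still satisfies (5), and it equals $g_{A'}$ for a tableau $A'$. Proposition 3(b) gives $F_{A'}=F_A$.

Conversely, suppose $A=C_w\cup A'$ and $F_{A'}=F_A$. By Lemma 1, $F_{A'}$ does not involve $Y_w$. Proposition 3(b) with $j=0$ gives $b_w(A')\ge0$, so $b_w(A)\ge1$.

The last claim follows from the equivalence of (i) and (ii) in Proposition 3. ∎

### Induced ideals

For modules $M_i$ over $\mathfrak{gl}_{N_i}$, let $M_1\times M_2$ be the module induced from $M_1\boxtimes(M_2\otimes\mathbb C_{N_1\operatorname{tr}})$ through the block upper triangular parabolic subalgebra. Its annihilator depends only on the ideals $I_i=\operatorname{Ann}M_i$, and we denote it by $I_1\times I_2$. Every ideal induced from a primitive ideal through a maximal parabolic subalgebra has this form.

**Proposition 9.** *The ideal $I(A_1)\times I(A_2)$ is primitive if and only if $F_{A_1\cup A_2}=F_{A_1}F_{A_2}$. It then equals $I(A_1\cup A_2)$.*

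*Proof.* We extend the argument of [Br, §4]. A *pyramid* $\pi$ is an arrangement of columns with unimodal heights. It determines a parabolic category $\mathcal O_\pi$ with parabolic Verma modules $M(B)$, indexed by the column-strict fillings $B$ of $\pi$. Let $\mathfrak m$ be the opposite nilradical, and let $\mathfrak m_\chi$ be its shift by the Whittaker character. Put
$$\mathbb VM=M/\mathfrak m_\chi M,\qquad M^\#=\bigcup_j(M/\mathfrak m_\chi^jM)^*.$$
We use the following facts from [Br, Lemmas 3.10, 3.11, 5.2–5.4, and Theorem 5.5 with its proof].

- Both functors are exact on $\mathcal O_\pi$, and $M^\#=0$ if $\mathbb VM=0$. The module $\mathbb VM(B)$ is the standard module $V(B)$ of the $W$-algebra.
- If $K\in\mathcal O_\pi$ is irreducible and $\mathbb VK\ne0$, then $K$ embeds in some $M(B)$. Moreover $\mathbb VK=V_A$, where $\operatorname{Ann}K=I(A)$. Every tableau $A$ with the row lengths of $\pi$ occurs in this way.
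- The quotients of the enveloping algebra by these ideals $\operatorname{Ann}K$, and by the ideals $\operatorname{Ann}M(B)$, have Gelfand–Kirillov dimension $2\dim\mathfrak m$.

Let $\operatorname{ch}$ denote the Gelfand–Tsetlin character, which records the generalized eigenvalues of the $\Phi_k$. The characters of irreducible modules are linearly independent, and $\operatorname{ch}V(B)$ is the product of the characters of the columns of $B$ [BK2, Chapters 5 and 7]. Dividing $\operatorname{ch}V_A$ by its highest term gives $F_A$, after an injective substitution of monomials.

Arrange the columns of $A_1$ by increasing height and those of $A_2$ by decreasing height. This gives pyramids $\pi_1,\pi_2$ whose concatenation $\pi$ is again a pyramid. Choose irreducible $K_i\in\mathcal O_{\pi_i}$ with $\mathbb VK_i=V_{A_i}$, and put $M=K_1\times K_2$.

Our normalization gives $M(B_1)\times M(B_2)=M(B_1B_2)$. Expanding each $K_i$ in terms of parabolic Verma modules in the Grothendieck group therefore gives
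$$\operatorname{ch}\mathbb VM=\operatorname{ch}V_{A_1}\operatorname{ch}V_{A_2}.\tag{6}$$
Also $M$ embeds in some $M(B)$, which is free over $U(\mathfrak m)$. Hence $\bigcap_j\mathfrak m_\chi^jM=0$, and so $\operatorname{Ann}M=\operatorname{Ann}M^\#$ as in [Br, Lemma 4.2].

Suppose $F_{A_1\cup A_2}=F_{A_1}F_{A_2}$. By (6), $\mathbb VM=V_{A_1\cup A_2}$. So $M$ has exactly one composition factor $K$ with $\mathbb VK\ne0$, and $M^\#\cong K^\#$. Then
$$\operatorname{Ann}K\subset\operatorname{Ann}K^\#=\operatorname{Ann}M\subset\operatorname{Ann}K.$$
Thus $\operatorname{Ann}M=I(A_1\cup A_2)$.

Conversely, suppose $\operatorname{Ann}M=I(A)$ is primitive. Let $K$ be a composition factor of $M$ with $\mathbb VK\ne0$. Then $\operatorname{Ann}M(B)\subset I(A)\subset\operatorname{Ann}K$. A proper quotient of a prime Noetherian algebra has smaller Gelfand–Kirillov dimension, so $\operatorname{Ann}K=I(A)$. Thus (6) is a multiple of $\operatorname{ch}V_A$. Comparing highest terms shows that $A=A_1\cup A_2$ and that the multiple is $1$. ∎

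## 6. Proofs of the main theorems

**Proof of Theorem B.** The annihilators of the characters of $\mathfrak{gl}_k$ are the ideals $I(C_w)$ with $w$ in row $k$, and $F_{C_w}=1$. So the criterion follows from Proposition 9 and Lemma 8. Iterating these two results gives
$$I(A)=I(C_{w_1})\times\big(\cdots\times(I(C_{w_j})\times I(A^\circ))\big),\qquad F_{A^\circ}=F_A,$$
where each $w$ occurs $b_w(A)^+$ times. All $b_w(A^\circ)$ are at most $0$, so $I(A^\circ)$ is reduced. By (4) it has the same Goldie rank as $I(A)$. Transitivity of induction gives the form stated in Theorem A(1). The bound on $\ell(J)$ is proved below. ∎

**Proof of Theorem C.** The inequality follows from Theorem 7 and (4). If $d(A)=0$, then $F_A=1$. So an ideal of Goldie rank $2$ or $3$ has $d(A)=1$. That is, $g_A=p-\delta_u$ with $p\ge0$ and $p(u)=0$.

For any $A$ of this form, (1) shows that $\operatorname{rk}I(A)$ counts the plane partitions based at $u$ that stay in the positive rows and avoid $\operatorname{supp}p$. These are exactly the plane partitions contained in their union $\Pi$. Their number is at least $|\Pi|+1$, with equality if $|\Pi|\le2$. So the rank is $2$ or $3$ exactly when $\Pi$ is an $a\times b\times c$ box with $abc=1$ or $2$, respectively.

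The plane partition $\Pi$ is this box if and only if the box lies in the positive rows and
$$p=\delta_{u+ax}+\delta_{u+by}+\delta_{u+cz}+p',$$
where $p'\ge0$ vanishes at the points occupied by the box. The term $\delta_{u+by}$ is omitted if $u+by$ lies in row $0$.

Translate the entries so that $C_u=[1..k]$. Then $\delta_{u+ax}+\delta_{u+cz}-\delta_u$ is the configuration of the column $[1-c..k-c]\cup[k+1..k+a]$. Also $C_{u+by}=[b+1..k]$. The columns $C_{u+x}$, $C_{u+y}$, $C_{u+z}$ are $[1..k+1]$, $[2..k]$, $[0..k-1]$. The four possible triples $(a,b,c)$ give the table. ∎

**Proof of Theorem A.** Let $I(A)$ be reduced. By Theorem B and (4), the positive rows contribute $g_A(\Lambda)=\ell(A)$ to $\lambda(\hat g_A)$. Every other point contributes a nonnegative amount, because $\hat g_A\ge0$ there. Theorem 7 gives
$$\operatorname{rk}I(A)\ge2^{\lceil\ell(A)/2\rceil}.$$
Applied to $A^\circ$, this completes the proof of (1). It also gives the lower bounds in (2) and (3).

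For sharpness in (2), use the tableaux in the first line of Theorem C with no extra columns. For $k=2$ the columns are $\{0,1,3\}$ and $\{2\}$. For $k=1$ there is the single column $\{0,2\}$. Let $A$ be the union of $\lfloor\ell/2\rfloor$ copies of the first tableau and, if $\ell$ is odd, one copy of the second. Translate the copies into different cosets of $\mathbb C/\mathbb Z$.

Then $\ell(A)=\ell$, and (Y2) gives $\operatorname{rk}I(A)\le2^{\lceil\ell/2\rceil}$. Each $w$ with $g_A(w)>0$ has a two-point $w$-shape of sum $0$. So $I(A)$ is reduced by Theorem B, and (2) follows.

For the upper bound in (3), choose $u$ in a row $k\ge\ell$. By (5) there is a tableau $A$ with
$$g_A=-\delta_u+\delta_{u+z}+\sum_{a+b=\ell-1}\delta_{u+ax+by}\qquad(a,b\ge0).$$
It has $\ell(A)=\ell$. If $g_A(w)>0$, the $w$-shape generated by $u$ has sum $0$. So all $b_w(A)$ are at most $0$. By (1), $\operatorname{rk}I(A)$ counts the Young diagrams inside the staircase $(\ell-1,\dots,1)$. This is the Catalan number $\frac1{\ell+1}\binom{2\ell}{\ell}<4^\ell$.

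Suppose $I(A)$ is induced from a primitive ideal through a proper parabolic subalgebra. Induce a corresponding irreducible highest weight module in stages, through a maximal parabolic subalgebra. The intermediate module has finite length. Since $I(A)$ is prime, it is induced from the annihilator of one composition factor. Proposition 9 then gives $A=A_1\cup A_2$ and $F_A=F_{A_1}F_{A_2}$, with both $A_i$ nonempty.

The linear part of $F_A$ is $Y_u$. Each $F_{A_i}\ne1$ has a nonzero linear part with nonnegative coefficients. So one factor equals $1$, say $F_{A_1}$. Then $g_{A_1}\ge0$ by Theorem C.

Choose $w$ with $g_{A_1}(w)>0$ and write $A=C_w\cup A'$. Lemma 1 gives $F_A\le F_{A'}\le F_{A_2}=F_A$. By Lemma 8, $b_w(A)>0$, which is a contradiction. So $I(A)$ is not induced, and (3) follows. ∎
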